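\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rd}{\mathbb{R}^3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pd}{\mathcal{P}_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tc}{\tilde c}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Weak--strong stability for soft potentials]
{A sharp weak--strong stability estimate for the spatially homogeneous Boltzmann equation with soft potentials}
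\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lipschitz estimate, in the quadratic Wasserstein distance, between two solutions of the spatially homogeneous Boltzmann equation with soft potentials, in which only one solution needs any integrability. The other may be any measure-valued weak solution of finite energy, or any H-solution. The estimate holds for every kinetic exponent $\gamma\in(-3,0)$ and allows strong angular singularities. The distance grows at most by the factor $\exp(K(A_t+A_t^{\min(1,1/|\gamma|)}))$, where $A_t=\int_0^t\|f_s*|\cdot|^\gamma\|_\infty ds$ involves the regular solution alone. For $\gamma<-1$, the exponent $1/|\gamma|$ is optimal. We deduce uniqueness within the whole class of weak solutions and H-solutions, in particular for generic finite-energy data whenever regular data have global solutions.

The proof combines Tanaka's coupling with a barycentric transport cost. The dual potential of this cost is a collision invariant near the places where the rough solution is too concentrated.
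\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Boltzmann equation}
The velocity distribution $f_t$ of a spatially homogeneous dilute gas evolves according to
\begin{equation}\label{be}
\partial_tf_t(v)=\int_{\rd}dv_*\int_{\mathbb{S}^2}d\sigma\,B(|v-v_*|,\theta)\,[f_t(v')f_t(v'_*)-f_t(v)f_t(v_*)],
\end{equation}
where
\begin{equation}\label{vp}
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,
\end{equation}
and $\theta$ is the angle between $\sigma$ and $v-v_*$. Collisions preserve mass, momentum and energy. We normalize the mass to $1$.

\subsection{Assumptions on the collision kernel}
We fix $\gamma\in(-3,0)$. We assume that, for some measurable $\Phi:(0,\infty)\to[0,\infty)$ and $\beta:(0,\pi)\to(0,\infty)$,
\begin{gather}
B(|v-v_*|,\theta)\sin\theta=\Phi(|v-v_*|)\beta(\theta),\tag{\bf A1}\\
\kappa_1:=\int_0^\pi\theta^2\beta(\theta)d\theta<\infty.\tag{\bf A2}
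\end{gather}
The integral of $\beta$ may be finite or infinite. Let $H(\theta)=\int_\theta^\pi\beta$, and let $G$ be the inverse function of $H$, extended by $0$ on $[H(0+),\infty]$. We assume that for all $x,y\ge0$,
\begin{equation}
\int_0^\infty\big(G(\zeta/x)-G(\zeta/y)\big)^2d\zeta\le\kappa_2(\sqrt x-\sqrt y)^2.\tag{\bf A3}
\end{equation}
Finally, we assume that $\sqrt\Phi$ is locally Lipschitz on $(0,\infty)$ and that, for a.e. $x>0$,
\begin{equation}
\sqrt{\Phi(x)}+x\,|(\sqrt\Phi)'(x)|\le\kappa_3x^{\gamma/2}.\tag{\bf A4}
\end{equation}

A repulsive force proportional to $r^{-s}$, with $2<s<5$, gives $\Phi(x)=x^\gamma$ and $\beta(\theta)\asymp\theta^{-1-\nu}$ near $0$, where $\gamma=(s-5)/(s-1)$ and $\nu=2/(s-1)$. Very soft potentials correspond to $\gamma<-1$, that is, to $s<3$. The next lemma, checked in the appendix, shows that these kernels are covered.

\begin{lem}\label{kernels}
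(i) {\bf (A3)} holds if $\int_0^\pi H^2/\beta<\infty$. This is the case if $\beta\asymp\theta^{-1-\nu}$ on $(0,\pi/2]$ for some $\nu\in(0,2)$, and $\beta\asymp1$ or $\beta\asymp\pi-\theta$ on $[\pi/2,\pi)$.

(ii) The assumptions of Fournier and Gu\'erin \cite{FG} imply {\bf (A1)--(A4)}, with the same $\gamma$.
\end{lem}

\subsection{Goals, earlier results and difficulties}
For Maxwell molecules ($\Phi\equiv1$), Tanaka \cite{Ta} showed that the quadratic Wasserstein distance $W_2$ between two solutions does not increase; see also Toscani and Villani \cite{TV}. For soft potentials, global weak solutions and H-solutions were built by Villani \cite{V98}. Uniqueness results under the restriction $\int\theta\beta<\infty$ are due to Desvillettes and Mouhot \cite{DM} and to Fournier and Mouhot \cite{FMo}. Strong angular singularities were reached by Fournier and Gu\'erin \cite[Theorem 1.3]{FG}. With
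\[
J_\gamma(f)=\sup_{v\in\rd}\int_{\rd}|v-v_*|^\gamma f(dv_*),
\]
they proved that two weak solutions, one of which has a density, satisfy
\begin{equation}\label{fg}
W_2(f_t,g_t)\le W_2(f_0,g_0)\exp\Big(K\int_0^tJ_\gamma(f_s+g_s)ds\Big),
\end{equation}
provided that $J_\gamma(f_s)$ and $J_\gamma(g_s)$ are both integrable in time.

Solutions with this integrability are now known to exist globally for the physical kernels, by the work of Imbert, Silvestre and Villani \cite{ISV}; see also Fournier and Mischler \cite{FM25}. Dong, Guo and Ji \cite{DGJ} obtained well-posedness in a logarithmic modification of the critical Sobolev space. These uniqueness statements compare two solutions that both lie in a regular class.

Our goal is to remove $g$ from the exponential in \eqref{fg}. For $\gamma\in(-1,0)$ this was done by Fournier and Hauray \cite{FH} for the Landau equation, and by Xu \cite{Xu} for the Boltzmann equation with $\nu\in(0,1)$ and $\gamma+\nu>0$. For $\gamma\in(-2,-1]$, the estimate of \cite{FH} requires some integrability of the second solution as well. Two recent works treat more singular potentials by other means. Tabary \cite{Tab} compares, in relative entropy, an H-solution of the Landau equation with a solution whose logarithmic derivatives are controlled. Liu \cite{Liu} compares Kac's particle system with a regular solution of \eqref{be}, through a weighted positive part of their difference. We know of no earlier one-sided Lipschitz estimate in $W_2$ for very soft potentials.

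There are two obstacles. If $\gamma<-1$, two particles of $g$ at relative velocity $w$ exert on each other a friction of order $|w|^{1+\gamma}$, which is unbounded. We shall see that \eqref{fg} then becomes false when $g$ is simply deleted from the exponent. If $\gamma<-2$, even the collision operator applied to a smooth function is unbounded, of order $|w|^{2+\gamma}$, and no bound on the energy controls it. We overcome both obstacles without using entropy or any regularizing effect.

\subsection{Notation}
We write $\Pd$ for the set of probability measures on $\rd$ with $m_2(f)=\int|v|^2f(dv)<\infty$, and $\la f,\phi\ra=\int\phi\,df$. The space $C^{1,1}$ consists of the possibly unbounded functions $\phi$ whose gradient has a finite Lipschitz constant, denoted by $[\phi]$. Constants $C$ depend only on $\kappa_1,\kappa_2,\kappa_3$. Constants $C_m$ may also depend on an upper bound $m$ for the second moments involved. We set
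\[
\kappa_0=\pi\int_0^\pi(1-\cos\theta)\beta(\theta)d\theta,\qquad b(w)=\Phi(|w|)w,\qquad\alpha=\max(|\gamma|-1,0).
\]

\subsection{Weak solutions}
For $w\neq0$, let $\varphi\in[0,2\pi)\mapsto\Gamma(w,\varphi)$ run at constant speed around the circle of radius $|w|$ in $w^\perp$, measurably in $w$. With $w=v-v_*$, \eqref{vp} reads $v'=v+a$, $v'_*=v_*-a$, where
\[
a=a(w,\theta,\varphi)=-\frac{1-\cos\theta}2\,w+\frac{\sin\theta}2\,\Gamma(w,\varphi).
\]
We have
\begin{equation}\label{amom}
\int_0^{2\pi}a\,d\varphi=-\pi(1-\cos\theta)w,\qquad|a|^2=\frac{1-\cos\theta}2|w|^2.
\end{equation}
We set
\begin{gather*}
\Lambda\phi(v,v_*,\theta)=\int_0^{2\pi}[\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*)]d\varphi,\\
\cA\phi(v,v_*)=\frac{\Phi(|w|)}2\int_0^\pi\Lambda\phi(v,v_*,\theta)\beta(\theta)d\theta,\qquad\cA_\delta\phi=\ind_{\{|w|>\delta\}}\cA\phi.
\end{gather*}
By convention $\cA\phi$ and $\Phi(|w|)|w|^2$ vanish when $w=0$. For $\phi\in C^{1,1}$, Taylor's formula and \eqref{amom} give
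\begin{equation}\label{Abound}
|\Lambda\phi|\le2\pi[\phi](1-\cos\theta)|w|^2,\qquad|\cA\phi|\le\kappa_0[\phi]\Phi(|w|)|w|^2\le C[\phi]|w|^{2+\gamma}.
\end{equation}

\begin{defin}\label{dfsol}
Let $(g_t)_{t\in[0,T]}$ be a measurable family in $\Pd$ with bounded second moments. Below, $\phi$ ranges over $C_c^\infty(\rd)$ and $0\le s\le t\le T$.

(i) We say that $g$ is a \emph{weak solution} if
\begin{equation}\label{concon}
\int_0^T\iint\Phi(|v-v_*|)|v-v_*|^2g_u(dv)g_u(dv_*)du<\infty
\end{equation}
and
\begin{equation}\label{wbe}
\la g_t-g_s,\phi\ra=\int_s^t\la g_u\otimes g_u,\cA\phi\ra du.
\end{equation}

(ii) We say that $g$ is an \emph{H-solution} \cite{V98} if the $g_u$ are densities with bounded entropy, if the entropy production
\[
D(g_u)=\frac14\iiint B\,(g'g'_*-gg_*)\log\frac{g'g'_*}{gg_*}\,d\sigma dvdv_*
\]
is integrable in time, and if \eqref{wbe} holds with $\la g_u\otimes g_u,\cA\phi\ra$ replaced by
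\begin{equation}\label{Hform}
-\frac14\iiint B\,(g'g'_*-gg_*)(\phi'+\phi'_*-\phi-\phi_*)\,d\sigma dvdv_*.
\end{equation}
Here primes and stars indicate evaluation at $v',v'_*,v_*$.

(iii) We say that $g$ is a \emph{generalized solution} if there are nonnegative functions $\eta_\delta\in L^1(0,T)$, $\delta\in(0,1]$, such that $\lim_{\delta\to0}\int_0^T\eta_\delta=0$ and
\begin{equation}\label{gen}
\Big|\la g_t-g_s,\phi\ra-\int_s^t\la g_u\otimes g_u,\cA_\delta\phi\ra du\Big|\le[\phi]\int_s^t\eta_\delta(u)du.
\end{equation}
\end{defin}

The third notion contains the first two, see Lemma \ref{basic}. It requires neither a density nor \eqref{concon}.

\subsection{A suitable transport cost}
Recall that $W_2^2(f,g)$ is the minimum of $\E|X-Y|^2$ over all random pairs with $X\sim f$ and $Y\sim g$. Our results are stated with $W_2$, but the quantity that we differentiate in time is a truncated form of
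\begin{equation}\label{Dl}
\min\Big\{\E|X-Y|^2-\frac1\lambda\E|X-\bar X|^2\ :\ X\sim f,\ Y\sim g\Big\},\qquad\bar X=\E[X\,|\,Y],
\end{equation}
where $\lambda\ge2$. It lies between $(1-1/\lambda)W_2^2(f,g)$ and $W_2^2(f,g)$. Costs with such a conditional variance term were studied by Alibert, Bouchitt\'e and Champion \cite{ABC}. Up to a dilation and to second moments, \eqref{Dl} is the barycentric cost of Gozlan, Roberto, Samson and Tetali \cite{GRST}, whose optimal plans were described by Gozlan and Juillet \cite{GJ}.

\subsection{The main results}
Assumptions {\bf (A1)--(A4)} are in force from now on.

\begin{theo}\label{main}
Let $\gamma\in(-3,0)$, and let $f$ and $g$ be two generalized solutions on $[0,T]$. Set
\[
A_t=\int_0^tJ_\gamma(f_s)ds
\]
and assume that $A_T<\infty$. There is a constant $K=K(\kappa_1,\kappa_2,\kappa_3)$ such that for all $t\in[0,T]$,
\begin{equation}\label{result}
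W_2(f_t,g_t)\le W_2(f_0,g_0)\exp\Big(K\big(A_t+A_t^{\min(1,1/|\gamma|)}\big)\Big).
\end{equation}
\end{theo}

The exponential in \eqref{result} is at most $e^{K(1+2A_t)}$. The range of $\gamma$ cannot be enlarged downwards, since $J_\gamma\equiv\infty$ when $\gamma\le-3$. The fractional power cannot be improved either.

\begin{prop}\label{sharp}
Let $\gamma\in(-3,-1)$, $\Phi(x)=x^\gamma$ and $\int_0^\pi\beta=\infty$. There are a weak solution $f$ with $J_\gamma(f_t)$ bounded, a constant $c>0$, times $t_n\to0$ and weak solutions $g^n$ on $[0,t_n]$ such that
\[
W_2(f_{t_n},g^n_{t_n})\ge\big(1+cA_{t_n}^{1/|\gamma|}\big)W_2(f_0,g^n_0)>0.
\]
\end{prop}

We turn to uniqueness. Point (iii) below goes slightly beyond the integrability of $J_\gamma(f_t)$.

\begin{cor}\label{uniq}
(i) Let $p>3/(3+\gamma)$. A weak solution in $L^1([0,T],L^p(\rd))$ is the only generalized solution on $[0,T]$ with its initial condition.

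(ii) Every generalized solution satisfies $W_2(g_s,g_t)\le C'|t-s|^{1/\max(2,|\gamma|)}$ for $|t-s|\le1$, where $C'$ depends only on $\gamma,\kappa_1,\kappa_2,\kappa_3$ and $m_2(g_0)$.

(iii) Let $K$ be as in Theorem \ref{main}. A generalized solution $f$ such that
\[
\liminf_{s\to0}\frac1{|\log s|}\int_s^TJ_\gamma(f_u)du<\frac1{6K}
\]
is the only generalized solution on $[0,T]$ with its initial condition.
\end{cor}

Point (i) applies to the local solutions built in \cite[Corollary 1.5]{FG} for $f_0\in\Pd\cap L^p$. For inverse power laws with $\gamma>-2$, it also applies to the global solutions with finite Fisher information of \cite[Theorem 3.2]{FM25}.

Our last statement uses the following property of the kernel.

\smallskip
\noindent{\bf (G)} \emph{Every bounded probability density with compact support is the initial condition of a weak solution on $[0,\infty)$ such that $t\mapsto J_\gamma(f_t)$ is locally integrable.}
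\smallskip

This is provided by \cite[Theorem 1.6]{ISV} for the non-cutoff power-law kernels that satisfy the criterion of that paper for the decay of the Fisher information. The criterion always holds when $\gamma\ge-2$. It is verified in \cite{ISV}, partly numerically, for the remaining inverse power laws.

\begin{cor}\label{generic}
Assume {\bf (G)}. There is a dense $G_\delta$ subset $\mathcal U$ of $(\Pd,W_2)$ such that, for all $g_0\in\mathcal U$ and $T>0$, at most one generalized solution on $[0,T]$ starts from $g_0$. Moreover, for every $h_0\in\mathbb R$, the set $\mathcal U$ contains a dense subset of the closed set $\{f\in\Pd:\int f\log f\le h_0\}$.
\end{cor}

For these kernels, Villani's solutions are thus unique for generic data of finite entropy. We do not prove uniqueness for \emph{every} datum of finite energy. For very soft potentials, that question is not settled here.

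Section \ref{prel} collects four preliminary lemmas, and Section \ref{formal} describes the argument informally. Theorem \ref{main} is proved in Section \ref{secmain}, and the other statements in Section \ref{appl}. The appendix contains the proofs of the preliminary lemmas.

\section{Preliminaries}\label{prel}

We begin with the relations between the notions of solution.

\begin{lem}\label{basic}
(i) Weak solutions and H-solutions are generalized solutions.

(ii) Let $g$ be a generalized solution. After multiplying $\eta_\delta$ by a universal constant, \eqref{gen} holds for all $\phi\in C^{1,1}$. The energy $m_2(g_t)$ is constant, and $t\mapsto g_t$ is continuous for $W_2$.

(iii) If moreover $\int_0^TJ_\gamma(g_u)du<\infty$, then \eqref{concon} holds, and \eqref{wbe} holds for all $\phi\in C^{1,1}$.
\end{lem}

We shall apply $\cA$ to convex functions that are not smooth. If $\chi:\rd\to\mathbb R$ is convex, $p\in\partial\chi(x)$ and $p_*\in\partial\chi(x_*)$, then \eqref{amom} gives
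\begin{equation}\label{Llow}
\Lambda\chi(x,x_*,\theta)\ge-\pi(1-\cos\theta)(x-x_*)\cdot(p-p_*).
\end{equation}
Hence $\cA\chi(x,x_*)$ is well defined in $(-\infty,\infty]$, and for $x\ne x_*$,
\begin{equation}\label{Alow}
\cA\chi(x,x_*)\ge-C|x-x_*|^{1+\gamma}|p-p_*|.
\end{equation}

The next lemma couples two collisions with relative velocities $z$ and $w$. The alignment of the azimuths is Tanaka's \cite{Ta}, in the precise form of \cite{FM16}. The use of $G$ to equalize the rates is as in \cite{FG}. Let $\mu=d\zeta\,d\varphi$ on $(0,\infty)\times[0,2\pi)$.

\begin{lem}\label{coupling}
There is a measurable function $c=c(z,w;\zeta,\varphi)\in\rd$, defined for $z,w\neq0$, with $|c|\le|z|$ and with the following properties. We write $\tc=c(w,w;\zeta,\varphi)$.

(i) We have $\int|c|^2d\mu=\kappa_0b(z)\cdot z$. For $\chi,x,x_*,p,p_*$ as above with $x-x_*=z$,
\begin{align*}
2\cA\chi(x,x_*)={}&\int[\chi(x+c)-\chi(x)-p\cdot c]d\mu+\int[\chi(x_*-c)-\chi(x_*)+p_*\cdot c]d\mu\\
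&-\kappa_0b(z)\cdot(p-p_*).
\end{align*}

(ii) The quantity $\Theta(z,w)=\kappa_0(b(z)\cdot w+b(w)\cdot z)-2\int c\cdot\tc\,d\mu$ satisfies
\[
\Theta(z,w)\le C|z|^\gamma|z-w|^2+C|z||w|^{1+\gamma}\ind_{\{|z|>2|w|\}}.
\]

(iii) We have $|b(z)-b(w)|\le C(|z|^\gamma+|w|^\gamma)|z-w|$.
\end{lem}

We now define the transport cost. Fix $\lambda\ge2$ and a truncation level $N\ge4$. Let $\cK$ be the set of convex $N$-Lipschitz functions $\chi$ on $\rd$ with $\chi(0)=0$. It is compact for locally uniform convergence. For $\chi\in\cK$, set
\begin{equation}\label{dfh}
h_\chi(y)=\min_{x\in\rd}\Big\{\chi(x)+\frac{|x-\lambda y|^2}{2\lambda}\Big\}.
\end{equation}
Let $\xi(y)$ be the minimizer, and $p(y)=y-\xi(y)/\lambda$. By the standard properties of Moreau's envelope \cite{Mo},
\begin{equation}\label{moreau}
p(y)\in\partial\chi(\xi(y)),\quad|p|\le N,\quad\nabla h_\chi=\lambda p,\quad\mathrm{Lip}(p)\le1,\quad\mathrm{Lip}(\xi)\le\lambda.
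\end{equation}
In particular $[h_\chi]\le\lambda$. For $d\in\rd$ and $f,g\in\Pd$, set
\begin{gather*}
\ell(d)=\max_{|q|\le N}\Big\{q\cdot d-\frac\lambda2|q|^2\Big\}=\frac{|d|^2-(|d|-\lambda N)_+^2}{2\lambda},\\
\cM(f,g)=\inf\big\{\E\,\ell(\lambda Y-\bar X):X\sim f,\ Y\sim g\big\},\qquad\bar X=\E[X\,|\,Y],\\
\cD(f,g)=2\cM(f,g)-(\lambda-1)m_2(g)+(1-1/\lambda)m_2(f),\\
\tau(f,g)=\frac1N+\int_{|v|^2>N}|v|^2(f+g)(dv).
\end{gather*}
For $N=\infty$, $\cD$ would be the quantity \eqref{Dl}. Points (i) and (ii) of the following lemma are a variant of the duality results of \cite{GRST,GJ}. We give a direct proof.

\begin{lem}\label{dual}
Let $f,g\in\Pd$.

(i) The infimum defining $\cM(f,g)$ is attained, and
\[
\cM(f,g)=\max_{\chi\in\cK}\{\la g,h_\chi\ra-\la f,\chi\ra\}.
\]

(ii) Let $(X,Y)$ be any minimizer and $\chi$ any maximizer. Almost surely, $p(Y)\in\partial\chi(X)$, and $\bar X=\xi(Y)$ on the event $\{|Y-\bar X/\lambda|\le N\}$.

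(iii) For any minimizer, $(1-1/\lambda)\E|X-Y|^2-2\lambda\tau(f,g)\le\cD(f,g)\le W_2^2(f,g)$.
\end{lem}

The last lemma bounds the mass of a nested sequence of thin convex sets. The bound on each single term is elementary. The point is that the sum over all scales costs nothing more.

\begin{lem}\label{slabs}
Let $r_0>0$ and $r_k=2^{-k}r_0$. Let $(n_k)_{k\ge0}$ be unit vectors and
\[
\Sigma_k=\{x\in\rd:\ |x|\le r_0\ \text{ and }\ |x\cdot n_j|\le r_j\text{ for all }j\le k\}.
\]
There is a universal constant $C$ such that for all $x_0\in\rd$ and all $f\in\Pd$,
\[
\sum_{k\ge0}r_k^{2+\gamma}f(x_0+\Sigma_k)\le CJ_\gamma(f)\,r_0^2.
\]
\end{lem}

\section{A short informal argument}\label{formal}

Nothing in this section is used in the proofs. Take $N=\infty$ and $\gamma<-1$, and let $\chi$ be a maximizer at time $t$. Since both energies are conserved, we expect that
\[
\frac12\frac d{dt}\cD(f_t,g_t)=\la g_t\otimes g_t,\cA h_\chi\ra-\la f_t\otimes f_t,\cA\chi\ra.
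\]
The optimal plan sends each point $y$ of $g_t$ to a cloud of points of $f_t$, within a distance $\rho$ of $y$, say. The function $\chi$ is affine on this cloud. Consider two points $y,y_*$ at distance $r\le\rho$. We can afford a contribution of order $\rho^{2+\gamma}$ from this pair, because such contributions add up to at most $CJ_\gamma(f_t)\cD$.

If $r\ge\rho/\lambda$, we use Tanaka's coupling. It costs $\rho r^{1+\gamma}\le\lambda^{|\gamma|-1}\rho^{2+\gamma}$. If $r<\rho/\lambda$, we do not couple the collisions, and use instead $|\cA h_\chi|\le C\lambda r^{2+\gamma}$. This is enough when $\gamma\ge-2$.

When $\gamma<-2$, there is an alternative. Either $h_\chi$ is affine on the ball $B(y,r)$, and the collision contributes nothing. Or $\chi$ is not affine there, and convexity forces the clouds of all points of this ball into one slab of thickness of order $\lambda r$. Such a slab, of diameter $\rho$, is covered by about $(\rho/\lambda r)^2$ balls of radius $\lambda r$. Its $f_t$-mass is therefore at most $CJ_\gamma(f_t)\rho^2(\lambda r)^{-2-\gamma}$. This bounds the $g_t$-mass of the ball, and exactly compensates the singularity $r^{2+\gamma}$.

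Thus $\cD$ grows at rate $C\lambda^{|\gamma|-1}J_\gamma(f_t)$. Since $\cD$ equals $W_2^2$ up to a relative error $1/\lambda$, the choice $\lambda\approx A_t^{-1/|\gamma|}$ gives \eqref{result}.

\section{Comparing the two solutions}\label{secmain}

We first work at a fixed time. Let $f,g\in\Pd$ have second moments at most $m$, with $J=J_\gamma(f)<\infty$, and let $\tau=\tau(f,g)$. Let $(X,Y)$ and $\chi$ be optimal in Lemma \ref{dual}, let $h=h_\chi$, and let $(X_*,Y_*)$ be an independent copy of $(X,Y)$. We set $Z=X-X_*$. By independence, for every $\psi\ge0$,
\begin{equation}\label{J}
\E[\psi(X,Y)|Z|^\gamma]\le J\,\E[\psi(X,Y)],
\end{equation}
and likewise with $\psi(X_*,Y_*)$. In particular $Z\neq0$ a.s.

Let $\pi_y$ be the law of $X$ given $Y=y$, and $\rho(y)^2=\int|x-y|^2\pi_y(dx)$. After discarding a $g$-null set, $\rho(y)<\infty$ and $p(y)\in\partial\chi(x)$ for $\pi_y$-a.e. $x$. We call $y$ \emph{good} if moreover the barycenter of $\pi_y$ is $\xi(y)$.

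For a pair $(y,y_*)$, we write $\bE$ for the expectation when $(X,X_*)\sim\pi_y\otimes\pi_{y_*}$. We set
\[
w=y-y_*,\qquad\varrho=\rho(y)+\rho(y_*),\qquad S=\bE\big[|Z|^\gamma(|Z-w|^2+\varrho^2)\big].
\]
The inequalities of Minkowski and Jensen give
\begin{equation}\label{Slow}
\bE|Z-w|^2\le\varrho^2,\qquad\bE|Z|^\gamma\ge(|w|+\varrho)^\gamma,\qquad S\ge\varrho^2(|w|+\varrho)^\gamma.
\end{equation}
Next, $|Z-w|^2+\varrho^2\le2(|X-y|^2+\rho(y)^2)+2(|X_*-y_*|^2+\rho(y_*)^2)$. So \eqref{J} yields
\begin{equation}\label{Sint}
\la g\otimes g,S\ra\le8J\,\E|X-Y|^2.
\end{equation}
Finally, $\bE[|Z|^\gamma(1+|Z|^2)]<\infty$ for $g\otimes g$-a.e. pair. We only consider such pairs.

We start with the pairs that are not too close.

\begin{lem}\label{far}
If $y\neq y_*$ are good and $\lambda|w|\ge\varrho$, then
\[
\cA h(y,y_*)-\bE[\cA\chi(X,X_*)]\le C\lambda^\alpha S.
\]
\end{lem}

\begin{proof}
{\it Step 1.} Let $u=\frac\lambda2|\cdot|^2-h$. By \eqref{dfh},
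\begin{equation}\label{dfu}
u(y')=\max_{x\in\rd}\Big\{x\cdot y'-\chi(x)-\frac{|x|^2}{2\lambda}\Big\},
\end{equation}
with maximizer $\xi(y')$. So $u$ is convex and $\nabla u=\xi$. Also $\cA u=-\cA h$, since collisions conserve energy.

Write $\xi,p$ for $\xi(y),p(y)$. The vector $p$ is a subgradient of $\chi$ both at $\xi$ and at $X$. Hence $\chi(X)=\chi(\xi)+p\cdot(X-\xi)$ a.s., and $\bE\chi(X)=\chi(\xi)$.

Fix $(\zeta,\varphi)$. Let $c=c(Z,w;\zeta,\varphi)$, $\bar c=\bE c$ and $\tc=c(w,w;\zeta,\varphi)$. Note that $\tc$ is not random. Jensen's inequality gives
\[
\bE[\chi(X+c)-\chi(X)-p\cdot c]\ge\chi(\xi+\bar c)-\chi(\xi)-p\cdot\bar c.
\]
Taking $x=\xi+\bar c$ in \eqref{dfu} at $y'=y+\tc$, and using $p=y-\xi/\lambda$, we get
\[
u(y+\tc)-u(y)-\xi\cdot\tc\ge-\chi(\xi+\bar c)+\chi(\xi)+p\cdot\bar c+\bar c\cdot\tc-\frac{|\bar c|^2}{2\lambda}.
\]
The sum of the two left-hand sides is thus at least $\bE[c\cdot\tc-|c|^2/(2\lambda)]$. The same lower bound holds at $y_*$, with the jumps $-c$ and $-\tc$.

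\smallskip
{\it Step 2.} Let $\bar z=\bE Z=\xi(y)-\xi(y_*)$, so that $p(y)-p(y_*)=w-\bar z/\lambda$. We apply Lemma \ref{coupling}(i) to $\chi$ at $(X,X_*)$ and to $u$ at $(y,y_*)$. All the integrands there are nonnegative, so Step 1 gives
\begin{align*}
2\bE[\cA\chi]+2\cA u&\ge\bE\int\Big(2c\cdot\tc-\frac{|c|^2}\lambda\Big)d\mu-\kappa_0\bE[b(Z)]\cdot\Big(w-\frac{\bar z}\lambda\Big)-\kappa_0b(w)\cdot\bar z\\
&=-\bE\,\Theta(Z,w)-\frac{\kappa_0}\lambda\bE\big[(b(Z)-b(w))\cdot(Z-\bar z)\big].
\end{align*}
We have inserted $b(w)$ using $\bE[Z-\bar z]=0$. Since $|\bar z-w|\le\varrho$, we have $|Z-w||Z-\bar z|\le2(|Z-w|^2+\varrho^2)$. Lemma \ref{coupling}(ii)--(iii) and \eqref{Slow} then give
\[
\cA h-\bE[\cA\chi]\le CS+C\lambda^{-1}|w|^\gamma\varrho^2+C|w|^{1+\gamma}\bE\big[|Z|\ind_{\{|Z|>2|w|\}}\big].
\]

\smallskip
{\it Step 3.} Let $M=\min(\varrho,\varrho^2/|w|)$. On $\{|Z|>2|w|\}$ we have $|Z|\le2|Z-w|$ and $|Z-w|>|w|$. So the last expectation is at most $2M$. Also $\varrho^2/(\lambda|w|)\le M$, because $\lambda|w|\ge\varrho$. Hence
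\[
\cA h-\bE[\cA\chi]\le CS+C|w|^{1+\gamma}M.
\]
If $|w|\ge\varrho$, then $|w|^{1+\gamma}M=|w|^\gamma\varrho^2\le8S$ by \eqref{Slow}. If $\varrho/\lambda\le|w|<\varrho$, then $|w|^{1+\gamma}M\le\lambda^\alpha\varrho^{2+\gamma}\le8\lambda^\alpha S$.
\end{proof}

The next lemma is the heart of the proof. It controls all the close collisions of $g$, although nothing is assumed on $g$.

\begin{lem}\label{close}
Let $\mathcal C$ be the set of pairs of good points with $0<\lambda|w|<\varrho$. Then
\[
\la g\otimes g,\ind_{\mathcal C}|\cA h|\ra\le C\lambda^{|\gamma|-1}J\,\E|X-Y|^2.
\]
\end{lem}

\begin{proof}
By symmetry, it suffices to treat the pairs with $\rho(y_*)\le\rho(y)$. Fix a good point $y$ with $\rho=\rho(y)>0$. For $k\ge0$, set
\[
s_k=2^{1-k}\rho/\lambda,\qquad\omega_k=\max_{|y_1-y|\le s_k}|p(y_1)-p(y)|.
\]
Let $E_k$ be the set of good $y_*$ with $\rho(y_*)\le\rho$ and $s_{k+1}<|y_*-y|\le s_k$. The sets $E_k$ cover all the relevant $y_*$. Since $\la g,\rho(\cdot)^2\ra=\E|X-Y|^2$, it is enough to prove that
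\begin{equation}\label{goal}
\sum_{k\ge0}\int_{E_k}|\cA h(y,y_*)|g(dy_*)\le C\lambda^{|\gamma|-1}J\rho^2.
\end{equation}

Suppose that $\omega_k=0$. Then $h$ is affine on the closed ball of center $y$ and radius $s_k$. For $y_*\in E_k$, this ball contains the sphere with diameter $[y,y_*]$, on which the post-collisional velocities lie. So $\cA h(y,y_*)=0$, and only the indices with $\omega_k>0$ matter.

If $\omega_j>0$, choose $y_j$ attaining the maximum in $\omega_j$ and set $n_j=(p(y_j)-p(y))/\omega_j$. If $\omega_j=0$, let $n_j$ be any unit vector. Let $r_k$ and $\Sigma_k$ be as in Lemma \ref{slabs}, with $r_0=144\rho$.

\smallskip
{\it Step 1.} Let $\omega_k>0$, $y_*\in E_k$ and $V=X_*-\xi(y)$, where $X_*\sim\pi_{y_*}$. We show that
\begin{equation}\label{thin}
\bE|V|\le3\rho\qquad\text{and}\qquad\bE|V\cdot n_j|\le24\rho\,2^{-j}\quad\text{for all }j\le k.
\end{equation}
First, $\bE|V|\le\bE|X_*-\xi(y_*)|+\lambda s_0\le\rho(y_*)+2\rho\le3\rho$.

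Next, let $j\le k$, so that $\omega_j>0$, and let $|y_1-y|\le s_j$. We have $p(y_*)\in\partial\chi(X_*)$ a.s. and $p(y_1)\in\partial\chi(\xi(y_1))$. By monotonicity of $\partial\chi$, the random variable
\[
(X_*-\xi(y_1))\cdot(p(y_*)-p(y_1))
\]
is nonnegative. Since $y_*$ is good, its mean is $(\xi(y_*)-\xi(y_1))\cdot(p(y_*)-p(y_1))$, which is at most $4\lambda s_j\omega_j$. As $|\xi(y_1)-\xi(y)|\le\lambda s_j$, we deduce that
\[
\bE|V\cdot(p(y_*)-p(y_1))|\le6\lambda s_j\omega_j.
\]
We use this with $y_1=y$ and with $y_1=y_j$, and subtract. This gives $\bE|V\cdot n_j|\le12\lambda s_j$, which proves \eqref{thin}.

\smallskip
{\it Step 2.} Let $Q$ be the union of the closed unit ball and of $\{2^jn_j:j\le k\}$. By \eqref{thin}, $\bE|V\cdot q|\le24\rho$ for each $q\in Q$. Choose $q_1,q_2,q_3\in Q$ that maximize $|\det(q_1,q_2,q_3)|$. By Cramer's rule, each $q\in Q$ is a linear combination of them with coefficients in $[-1,1]$. Hence
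\[
\bE\sup_{q\in Q}|V\cdot q|\le72\rho=r_0/2.
\]
By Markov's inequality, $V\in\Sigma_k$ with probability at least $1/2$. In other words, $\pi_{y_*}(\xi(y)+\Sigma_k)\ge1/2$ for all $y_*\in E_k$. Since $f=\int\pi_{y_*}g(dy_*)$,
\[
g(E_k)\le2f(\xi(y)+\Sigma_k)\qquad\text{whenever }\omega_k>0.
\]

\smallskip
{\it Step 3.} By \eqref{Abound}, we have $|\cA h(y,y_*)|\le C\lambda s_k^{2+\gamma}\le C\lambda^{|\gamma|-1}r_k^{2+\gamma}$ for $y_*\in E_k$. Step 2 and Lemma \ref{slabs} now give \eqref{goal}.
\end{proof}

We gather these estimates and add the errors due to the truncations.

\begin{prop}\label{static}
For all $\delta\in(0,1]$,
\[
\la g\otimes g,\cA_\delta h\ra-\la f\otimes f,\cA\chi\ra\le C\lambda^\alpha J\,\E|X-Y|^2+C_m(1+J)(\delta+\lambda\delta^\gamma\sqrt\tau).
\]
\end{prop}

\begin{proof}
The left-hand side is $\la g\otimes g,R\ra$, where $R(y,y_*)=\cA_\delta h(y,y_*)-\bE[\cA\chi(X,X_*)]$. By \eqref{Alow} and since $p$ is $1$-Lipschitz, almost every pair satisfies
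\begin{equation}\label{crude}
-\bE[\cA\chi(X,X_*)]\le C|w|\,\bE|Z|^{1+\gamma}\le C|w|\,\bE[|Z|^\gamma+|Z|].
\end{equation}
We distinguish four cases.

\smallskip
{\it Pairs with $|w|\le\delta$.} Here $\cA_\delta h=0$. By \eqref{crude}, these pairs contribute at most $C_m(1+J)\delta$.

\smallskip
{\it Good pairs with $|w|>\delta$ and $\lambda|w|\ge\varrho$.} By Lemma \ref{far} and \eqref{Sint}, they contribute at most $C\lambda^\alpha J\E|X-Y|^2$.

\smallskip
{\it Good pairs with $|w|>\delta$ and $\lambda|w|<\varrho$.} Here $|w|\le\varrho$, so that
\[
|w|\,\bE|Z|^{1+\gamma}\le\varrho\,\bE[|Z|^\gamma(|Z-w|+\varrho)]\le2S.
\]
Thus $R\le|\cA h|+CS$. By Lemma \ref{close} and \eqref{Sint}, these pairs contribute at most $C\lambda^\alpha J\E|X-Y|^2$.

\smallskip
{\it The remaining pairs.} Let $\cB$ be the set of points that are not good. By Lemma \ref{dual}(ii),
\[
g(\cB)\le\mathbb P(|Y|+|\bar X|>N)\le4m/N^2.
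\]
Hence $\int_\cB(1+|y|^2)g(dy)\le(1+N)g(\cB)+\tau\le C_m\tau$. Let $\Omega_0=\{Y\in\cB\text{ or }Y_*\in\cB\}$ and $U=Y-Y_*$. Then
\begin{equation}\label{bad}
\E[|U|^2\ind_{\Omega_0}]\le C_m\tau.
\end{equation}
By \eqref{J}, $\E[|Z|^\gamma\ind_{\Omega_0}]\le C_mJ\tau$ and $\E[|U|^2|Z|^\gamma]\le C_mJ$. By \eqref{Abound}, \eqref{crude} and the Cauchy--Schwarz inequality, the remaining pairs contribute at most
\[
C\,\E\big[\big(\lambda\delta^\gamma|U|^2+|U||Z|^\gamma+|U||Z|\big)\ind_{\Omega_0}\big]\le C_m\big(\lambda\delta^\gamma\tau+J\sqrt\tau+\sqrt\tau\big).
\]
Since $\tau\le C_m$, the proof is complete.
\end{proof}

It remains to integrate in time.

\begin{proof}[Proof of Theorem \ref{main}]
Write $J_u=J_\gamma(f_u)$ and $W_u=W_2(f_u,g_u)$, and let $m=\max(m_2(f_0),m_2(g_0))$. By Lemma \ref{basic}, both energies are constant, and both curves are compact in $(\Pd,W_2)$. Hence $\tau_N:=\sup_u\tau(f_u,g_u)$ tends to $0$ as $N\to\infty$. Fix $\lambda\ge2$, $N\ge4$ and $\delta\in(0,1]$. For $\chi\in\cK$, set
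\[
\cF_u(\chi)=\la g_u,h_\chi\ra-\la f_u,\chi\ra,\qquad\cG_u(\chi)=\la g_u\otimes g_u,\cA_\delta h_\chi\ra-\la f_u\otimes f_u,\cA\chi\ra.
\]

{\it Step 1.} If $\chi_n\to\chi$ in $\cK$, then $h_{\chi_n}\to h_\chi$ locally uniformly, because the minimizer in \eqref{dfh} lies within $\lambda N$ of $\lambda y$. The functions $\chi$ and $h_\chi$ are uniformly Lipschitz. So $\cF$ is continuous on $[0,T]\times\cK$.

By \eqref{Abound} and dominated convergence, the first term of $\cG_u$ is continuous on $\cK$, and it is bounded by $C_m\lambda\delta^\gamma$. By \eqref{Llow}, uniformly over $\cK$,
\begin{equation}\label{minor}
\Phi(|x-x_*|)\Lambda\chi(x,x_*,\theta)\ge-CN\theta^2(|x-x_*|^\gamma+|x-x_*|).
\end{equation}
When $J_u<\infty$, the right-hand side is integrable against $f_u(dx)f_u(dx_*)\beta(\theta)d\theta$. Fatou's lemma then shows that $\cG_u$ is upper semicontinuous on $\cK$. Moreover
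\begin{equation}\label{major}
\cG_u\le C_m\lambda\delta^\gamma+C_mN(1+J_u).
\end{equation}

{\it Step 2.} Let $\chi\in\cK$ and $s<t$. The mollifications of $\chi$ are convex, $N$-Lipschitz and in $C^{1,1}$. We use them in \eqref{wbe} for $f$, as allowed by Lemma \ref{basic}(iii). By \eqref{minor} and Fatou's lemma,
\[
\la f_t-f_s,\chi\ra\ge\int_s^t\la f_u\otimes f_u,\cA\chi\ra du.
\]
Together with \eqref{gen} for $g$ and $h_\chi$, this gives
\begin{equation}\label{incr}
\cF_t(\chi)-\cF_s(\chi)\le\int_s^t[\cG_u(\chi)+\lambda\eta_\delta(u)]du.
\end{equation}

{\it Step 3.} Let $\cM_u=\cM(f_u,g_u)=\max_\cK\cF_u$. Fix $t$ and set $t_i=it/n$. Let $\chi^n_i$ maximize $\cF_{t_i}$, and let $\chi^{n,u}=\chi^n_i$ for $u\in(t_{i-1},t_i]$. We have
\[
\cM_{t_i}-\cM_{t_{i-1}}\le\cF_{t_i}(\chi^n_i)-\cF_{t_{i-1}}(\chi^n_i).
\]
Summing over $i$ and using \eqref{incr},
\[
\cM_t-\cM_0\le\int_0^t[\cG_u(\chi^{n,u})+\lambda\eta_\delta(u)]du.
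\]
Fix $u$ with $J_u<\infty$. Since $\cF$ is continuous, every limit point of $(\chi^{n,u})_n$ in the compact set $\cK$ maximizes $\cF_u$. Proposition \ref{static} applies to every such maximizer, and $\E|X-Y|^2\le2W_u^2+4\lambda\tau_N$ by Lemma \ref{dual}(iii). By upper semicontinuity,
\[
\limsup_n\cG_u(\chi^{n,u})\le C\lambda^\alpha J_u(W_u^2+\lambda\tau_N)+C_m(1+J_u)(\delta+\lambda\delta^\gamma\sqrt{\tau_N}).
\]
Thanks to \eqref{major}, we may let $n\to\infty$ by Fatou's lemma. By conservation of energy and Lemma \ref{dual}(iii),
\[
2(\cM_t-\cM_0)=\cD(f_t,g_t)-\cD(f_0,g_0)\ge(1-1/\lambda)W_t^2-2\lambda\tau_N-W_0^2.
\]
We now let $N\to\infty$, and then $\delta\to0$. We obtain, for all $t\in[0,T]$,
\[
(1-1/\lambda)W_t^2\le W_0^2+C\lambda^\alpha\int_0^tJ_uW_u^2\,du.
\]

{\it Step 4.} The function $W$ is bounded, and $(1-1/\lambda)^{-1}\le e^{2/\lambda}$ for $\lambda\ge2$. Gronwall's lemma gives
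\[
W_t^2\le W_0^2\exp\big(2/\lambda+C\lambda^\alpha A_t\big)\qquad\text{for every }\lambda\ge2.
\]
If $\gamma\ge-1$, then $\alpha=0$ and we let $\lambda\to\infty$. If $\gamma<-1$ and $t>0$, we take $\lambda=\max(2,A_t^{-1/|\gamma|})$. Then $1/\lambda\le A_t^{1/|\gamma|}$ and $\lambda^\alpha A_t\le4A_t+A_t^{1/|\gamma|}$. In both cases \eqref{result} follows.
\end{proof}

\section{Applications}\label{appl}

We shall use that for $p>3/(3+\gamma)$, H\"older's inequality gives
\begin{equation}\label{holder}
J_\gamma(f)\le1+C_{\gamma,p}\|f\|_{L^p}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $f_0$ be the uniform law on the unit ball. By \cite[Corollary 1.5(ii)]{FG} and \eqref{holder}, there is a weak solution $f$ on some interval $[0,T]$, starting from $f_0$, with $J_\gamma(f_t)$ bounded.

This solution is not constant. Indeed, let $\phi\in C^{1,1}$ vanish on the closed unit ball and be positive outside. Then $\cA\phi\ge0$ on the support of $f_0\otimes f_0$. It is positive near any pair of orthogonal unit vectors, whose collision sphere leaves the ball. So $\la f_0\otimes f_0,\cA\phi\ra>0$. We can therefore fix $s_0\in(0,T]$ with $f_{s_0}\neq f_0$.

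For $r\in(0,1)$, let $g^r_t$ be the image of $f_{tr^\gamma}$ under $v\mapsto rv$. Since $\Phi(x)=x^\gamma$, this is a weak solution on $[0,t_r]$, where $t_r=s_0r^{|\gamma|}$. Let $m=m_2(f_0)$. If $\E|X|^2=\E|Y|^2=m$, then $\E|X-rY|^2=(1-r)^2m+r\E|X-Y|^2$. Hence
\[
W_2^2(f_0,g^r_0)=(1-r)^2m,\qquad W_2^2(f_{t_r},g^r_{t_r})=(1-r)^2m+rW_2^2(f_{t_r},f_{s_0}).
\]
As $r\to0$, $W_2(f_{t_r},f_{s_0})$ tends to $W_2(f_0,f_{s_0})>0$. The ratio of the two distances is thus at least $1+c'r$ for small $r$, with $c'>0$. Finally, $A_{t_r}^{1/|\gamma|}=O(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniq}]
Point (i) follows from Theorem \ref{main} and \eqref{holder}.

To prove (ii), we may assume that $s=0$ and $0<t\le1$. Here $C'$ may change from line to line. Set $\bar\gamma=\max(2,|\gamma|)$ and $r=t^{1/\bar\gamma}$. Let $f$ be the convolution of $g_0$ with the uniform law on $B(0,r)$. Then
\[
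W_2(f,g_0)\le r,\qquad J=J_\gamma(f)\le C'r^\gamma\le C'r^{-\bar\gamma}.
\]
We apply Section \ref{secmain} with $\lambda=2$ to $f$ and $g_u$, and bound $\la g_u\otimes g_u,\cA_\delta h\ra$ alone.

The good pairs with $2|w|<\varrho$ are handled by Lemma \ref{close}. The pairs that are not good are handled by \eqref{bad}. For the other pairs, $|\cA h|\le C|w|^{2+\gamma}$, and $|w|^\gamma\le C\bE|Z|^\gamma$ by \eqref{Slow}. Distinguishing $|w|\le r$ from $|w|>r$, we get
\[
|\cA h|\le C\big(r^2\bE|Z|^\gamma+r^{2-\bar\gamma}+|w|^2\big).
\]
Altogether,
\[
\la g_u\otimes g_u,\cA_\delta h\ra\le C'r^{-\bar\gamma}\E|X-Y|^2+C'r^{2-\bar\gamma}+C'\delta^\gamma\tau(f,g_u).
\]
We now repeat Steps 1--3 of the proof of Theorem \ref{main} with the constant curve $f_u=f$. The term $\la f\otimes f,\cA\chi\ra$ is omitted from $\cG_u$, and \eqref{incr} follows directly from \eqref{gen}. We find, for $t'\le t$,
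\[
\frac12W_2^2(f,g_{t'})\le r^2+C'r^{-\bar\gamma}\int_0^{t'}\big(W_2^2(f,g_u)+r^2\big)du.
\]
Since $tr^{-\bar\gamma}=1$, Gronwall's lemma gives $W_2(f,g_t)\le C'r$. This proves (ii).

For (iii), let $g$ be a generalized solution with $g_0=f_0$. By (ii), $W_2(f_s,g_s)\le C's^{1/3}$ for $s\le1$. The assumption implies that $J_\gamma(f_u)$ is integrable on $[s,T]$ for every $s>0$. Theorem \ref{main} on $[s,T]$ gives, for $t\ge s$,
\[
W_2(f_t,g_t)\le C's^{1/3}\exp\Big(K+2K\int_s^TJ_\gamma(f_u)du\Big).
\]
The right-hand side tends to $0$ along a sequence $s\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Let $\mathcal R$ be the set of bounded probability densities with compact support. It is dense in $\Pd$. For $f_0\in\mathcal R$, let $f$ be given by {\bf (G)}, and set
\[
\e_n(f_0)=\frac1n\exp\Big(-K-2K\int_0^nJ_\gamma(f_s)ds\Big),\qquad\mathcal U=\bigcap_{n\ge1}\ \bigcup_{f_0\in\mathcal R}\{g_0:W_2(f_0,g_0)<\e_n(f_0)\}.
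\]
This is a $G_\delta$ set containing $\mathcal R$. By Theorem \ref{main}, two generalized solutions on $[0,T]$ that start from $g_0\in\mathcal U$ stay within distance $2/n$ of each other, for every $n\ge T$. So they coincide.

Finally, let $\int f\log f\le h_0$. Convolution with a narrow Gaussian makes $f$ bounded and strictly lowers its entropy. Restricting the result to a large ball and normalizing it changes the entropy, and the position for $W_2$, as little as we wish. So $f$ is a limit of elements of $\mathcal R$ with entropy at most $h_0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kernels}]
Since $\beta>0$, the function $G$ is absolutely continuous, and $\int_0^\infty\zeta^2G'(\zeta)^2d\zeta=\int_0^\pi H^2/\beta=:I$. The norm of $\partial_xG(\zeta/x)$ in $L^2(d\zeta)$ is therefore $\sqrt{I/x}$. Integrating in $x$ gives {\bf (A3)} with $\kappa_2=4I$. In the examples, $H^2/\beta$ is of order $\theta^{1-\nu}$ near $0$ and is bounded elsewhere. This proves (i).

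In \cite{FG}, the right-hand side of {\bf (A3)} is a multiple of $(x-y)^2/(x+y)$, which lies between $(\sqrt x-\sqrt y)^2$ and twice this quantity. The assumption made there on $\Phi$ implies that for some $\kappa$ and all $x,y>0$,
\[
\min(x,y)^2\big(\sqrt{\Phi(x)}-\sqrt{\Phi(y)}\big)^2+(x-y)^2(\Phi(x)+\Phi(y))\le\kappa(x-y)^2(x^\gamma+y^\gamma).
\]
So $\sqrt\Phi$ is locally Lipschitz, and {\bf (A4)} follows by letting $y\to x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basic}]
(i) For a weak solution, by \eqref{Abound} and \eqref{concon}, we may take
\[
\eta_\delta(u)=\kappa_0\iint_{|v-v_*|\le\delta}\Phi(|v-v_*|)|v-v_*|^2g_u(dv)g_u(dv_*).
\]
Let now $g$ be an H-solution. Write $F=gg_*$, $F'=g'g'_*$ and $\Psi=\phi'+\phi'_*-\phi-\phi_*$. The points $v,v',v_*,v'_*$ form a rectangle, so that $|\Psi|\le[\phi]\theta|v-v_*|^2$. Also $|\Psi|\le\|\nabla\phi\|_\infty\theta|v-v_*|$. We use the inequality $(F'-F)^2\le(F'+F)(F'-F)\log(F'/F)$, the Cauchy--Schwarz inequality, and the exchange of pre- and post-collisional variables. On any set $\Omega$ defined by a condition on $|v-v_*|$, they give
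\[
\iiint_\Omega B|F'-F||\Psi|\le\Big(8D(g_u)\iiint_\Omega BF\Psi^2\Big)^{1/2}.
\]
By the first bound on $\Psi$, the part of \eqref{Hform} where $|v-v_*|\le\delta$ is at most $C[\phi]\delta^{2+\gamma/2}\sqrt{D(g_u)}$ in absolute value. By the second bound, the other part converges absolutely. It equals $\la g_u\otimes g_u,\cA_\delta\phi\ra$: restrict to $\theta>\e$, exchange the variables, and let $\e\to0$ using \eqref{Abound}. So we may take $\eta_\delta=C\delta^{2+\gamma/2}\sqrt{D(g_u)}$.

(ii) By mollification and truncation, each $\phi\in C^{1,1}$ is the locally uniform limit of functions $\phi_n\in C_c^\infty$ such that $\limsup_n[\phi_n]\le C[\phi]$, with $C$ universal, and $\sup_n|\phi_n|=O(1+|v|^2)$. We pass to the limit in \eqref{gen} by \eqref{Abound} and dominated convergence. Taking $\phi=|v|^2$ and letting $\delta\to0$ gives the conservation of energy. By \eqref{gen}, $t\mapsto g_t$ is weakly continuous. Since its second moment is constant, it is continuous for $W_2$.

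(iii) The inequality $|w|^{2+\gamma}\le|w|^\gamma+|w|^2$ gives \eqref{concon}. We then let $\delta\to0$ in \eqref{gen}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coupling}]
Let $O$ be a rotation that maps $w/|w|$ to $z/|z|$ and whose axis is orthogonal to $w$ and $z$. We choose it measurably, with $O=\mathrm{Id}$ when $z=w$. Set
\[
\theta=G(\zeta/\Phi(|z|)),\qquad\tilde\theta=G(\zeta/\Phi(|w|)),\qquad c=\frac{|z|}{|w|}\,O\,a(w,\theta,\varphi).
\]
As $\varphi$ varies, $c$ runs at constant speed around the same circle as $a(z,\theta,\cdot)$. For every $\psi\ge0$ with $\psi(0)=0$, we have $\int_0^\infty\psi(\theta)d\zeta=\Phi(|z|)\int_0^\pi\psi\beta$. Point (i) then follows from \eqref{amom}.

The rotation $O$ fixes one direction of $w^\perp$, and turns the orthogonal one by the angle between $w$ and $z$. Hence
\begin{align*}
\int_0^{2\pi}c\cdot\tc\,d\varphi&=\frac\pi2(1-\cos\theta)(1-\cos\tilde\theta)\,z\cdot w+\frac\pi4\sin\theta\sin\tilde\theta\,(|z||w|+z\cdot w)\\
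&\ge\frac\pi2\,z\cdot w\,\big[(1-\cos\theta)+(1-\cos\tilde\theta)-(1-\cos(\theta-\tilde\theta))\big].
\end{align*}
Integrating in $\zeta$ and using {\bf (A3)},
\[
\Theta(z,w)\le\pi\,z\cdot w\int_0^\infty(1-\cos(\theta-\tilde\theta))d\zeta\le\frac{\pi\kappa_2}2|z||w|\big(\sqrt{\Phi(|z|)}-\sqrt{\Phi(|w|)}\big)^2.
\]
We conclude with {\bf (A4)}. If $|z|/2\le|w|\le2|z|$, the bound on $(\sqrt\Phi)'$ gives $\Theta\le C|z|^\gamma|z-w|^2$. If $|w|>2|z|$, then $\Theta\le C|z|^{1+\gamma}|w|\le C|z|^\gamma|z-w|^2$. If $|z|>2|w|$, then $\Theta\le C|z||w|^{1+\gamma}$. This proves (ii).

For (iii), assume that $|w|\le|z|$. Then
\[
|b(z)-b(w)|\le\Phi(|z|)|z-w|+|w|\,|\Phi(|z|)-\Phi(|w|)|,
\]
and $|\Phi'|\le C|w|^{\gamma-1}$ a.e. on $[|w|,|z|]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dual}]
{\it Step 1.} Let $\chi\in\cK$ and let $\chi^*$ be its Legendre transform. By \eqref{moreau},
\begin{equation}\label{hdual}
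h_\chi(y)=\max_{q\in\rd}\Big\{\lambda q\cdot y-\frac\lambda2|q|^2-\chi^*(q)\Big\},
\end{equation}
and the maximum is attained at $q=p(y)$. For any coupling, $\chi(X)\ge p(Y)\cdot X-\chi^*(p(Y))$. Therefore
\begin{equation}\label{weakd}
\la g,h_\chi\ra-\la f,\chi\ra\le\E\Big[p(Y)\cdot(\lambda Y-\bar X)-\frac\lambda2|p(Y)|^2\Big]\le\E\,\ell(\lambda Y-\bar X).
\end{equation}
If equality holds throughout, then almost surely $p(Y)\in\partial\chi(X)$, and $p(Y)$ is the projection of $Y-\bar X/\lambda$ on the ball of radius $N$. So (ii) will follow from (i).

\smallskip
{\it Step 2.} As the coupling varies, the functions $\bar x(y)=\E[X\,|\,Y=y]$ form a bounded convex subset of $L^2(g)$. It is weakly closed, because the set of couplings is compact and $|X|$ is uniformly integrable. The functional $\bar x\mapsto\int\ell(\lambda y-\bar x(y))g(dy)$ is convex and continuous. So a minimizer $(X,Y)$ exists.

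Let $q(y)=\nabla\ell(\lambda y-\bar x(y))$, so that $|q|\le N$. By the first-order condition, $(X,Y)$ maximizes $\E[X\cdot q(Y)]$ among all couplings of $f$ and $g$. By the gluing lemma, the law of $(X,q(Y))$ is then an optimal plan for the quadratic cost. Its support is thus cyclically monotone. Rockafellar's construction \cite[Chapter 2]{V03} provides a convex function $\chi$ such that $q(Y)\in\partial\chi(X)$ a.s. It is a supremum of affine functions with slopes of norm at most $N$, so we may assume that $\chi\in\cK$. Using $q(Y)$ in \eqref{hdual},
\[
\la g,h_\chi\ra-\la f,\chi\ra\ge\E\Big[q(Y)\cdot(\lambda Y-\bar X)-\frac\lambda2|q(Y)|^2\Big]=\cM(f,g).
\]
With \eqref{weakd}, this proves (i).

\smallskip
{\it Step 3.} Expanding the square, we find for any coupling that
\begin{multline*}
2\E\,\ell(\lambda Y-\bar X)-(\lambda-1)m_2(g)+(1-1/\lambda)m_2(f)\\
=\E|X-Y|^2-\frac1\lambda\E|X-\bar X|^2-\frac1\lambda\E(|\lambda Y-\bar X|-\lambda N)_+^2.
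\end{multline*}
This gives $\cD\le W_2^2$. For the lower bound, note that $\E|X-\bar X|^2\le\E|X-Y|^2$. By Jensen's inequality and since $N/2\ge\sqrt N$,
\[
\frac1\lambda\E(|\lambda Y-\bar X|-\lambda N)_+^2\le2\lambda\,\E\big[(|Y|-N/2)_+^2+(|X|-N/2)_+^2\big]\le2\lambda\tau(f,g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{slabs}]
We may assume that $x_0=0$, and it suffices to bound the sum over $k\le n$, uniformly in $n$. The sets $\Sigma_k$ decrease, and $\Sigma_k$ contains the closed ball of center $0$ and radius $r_k$. So the numbers
\[
\mathfrak a_k=\max\{|x\times x'|:x,x'\in\Sigma_k\}
\]
are nonincreasing and lie in $(0,r_0^2]$. For $i\ge0$, let
\[
I_i=\{k\le n:\ 2^{-i-1}r_0^2<\mathfrak a_k\le2^{-i}r_0^2\}.
\]
Fix $i$ such that $I_i$ is not empty, and let $l=\max I_i$. Choose $e_1,e_2\in\Sigma_l$ with $|e_1\times e_2|=\mathfrak a_l$. Consider the parallelogram
\[
P=\{t_1e_1+t_2e_2:|t_1|,|t_2|\le4\},
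\]
whose area is $64\mathfrak a_l\le64\cdot2^{-i}r_0^2$.

Let $k\in I_i$, so that $e_1,e_2\in\Sigma_k$ and $\mathfrak a_k\le2\mathfrak a_l$. Let $x\in\Sigma_k$, and write $x=t_1e_1+t_2e_2+x^\perp$ with $x^\perp$ orthogonal to $e_1$ and $e_2$. The component of $x\times e_2$ along $e_1\times e_2$ has length $|t_1|\mathfrak a_l$. Hence $|t_1|\le\mathfrak a_k/\mathfrak a_l\le2$, and likewise $|t_2|\le2$. Next, the identity
\[
\det(e_1,e_2,x)\,n_k=(n_k\cdot e_1)\,e_2\times x+(n_k\cdot e_2)\,x\times e_1+(n_k\cdot x)\,e_1\times e_2
\]
shows that $|x^\perp|\mathfrak a_l\le3r_k\mathfrak a_k$. So $|x^\perp|\le6r_k$.

A vector of length at most $r_k$ in the plane of $P$ belongs to $\Sigma_k$, so its two coordinates are also at most $2$ in absolute value. Thus $P$ contains the planar annulus of center $x-x^\perp$ and radii $r_k/2$ and $r_k$. This annulus has area $3\pi r_k^2/4$, and its points are within $7r_k$ of $x$. For a fixed $x$, the annuli attached to different values of $k$ do not overlap. Therefore, for all $x\in\rd$,
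\[
\sum_{k\in I_i}r_k^{2+\gamma}\ind_{\Sigma_k}(x)\le\frac{4\cdot7^3}{3\pi}\int_P|x-v|^\gamma\,d\mathcal H^2(v),
\]
where $\mathcal H^2$ is the area measure. Integrating against $f(dx)$, we get
\[
\sum_{k\in I_i}r_k^{2+\gamma}f(\Sigma_k)\le CJ_\gamma(f)\,2^{-i}r_0^2.
\]
It remains to sum over $i\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} J.-J. Alibert, G. Bouchitt\'e, T. Champion, \emph{A new class of costs for optimal transport planning}, European J. Appl. Math. 30 (2019), 1229--1263.

\bibitem{DM} L. Desvillettes, C. Mouhot, \emph{Stability and uniqueness for the spatially homogeneous Boltzmann equation with long-range interactions}, Arch. Ration. Mech. Anal. 193 (2009), 227--253.

\bibitem{DGJ} T. Dong, S. Guo, J. Ji, \emph{Uniqueness for the spatially homogeneous Boltzmann equation in critical Sobolev spaces}, arXiv:2608.22579.

\bibitem{FG} N. Fournier, H. Gu\'erin, \emph{On the uniqueness for the spatially homogeneous Boltzmann equation with a strong angular singularity}, J. Stat. Phys. 131 (2008), 749--781.

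\bibitem{FH} N. Fournier, M. Hauray, \emph{Propagation of chaos for the Landau equation with moderately soft potentials}, Ann. Probab. 44 (2016), 3581--3660.

\bibitem{FM16} N. Fournier, S. Mischler, \emph{Rate of convergence of the Nanbu particle system for hard potentials and Maxwell molecules}, Ann. Probab. 44 (2016), 589--627.

\bibitem{FM25} N. Fournier, S. Mischler, \emph{Propagation of chaos for the homogeneous Boltzmann equation with moderately soft potentials}, arXiv:2512.24065.

\bibitem{FMo} N. Fournier, C. Mouhot, \emph{On the well-posedness of the spatially homogeneous Boltzmann equation with a moderate angular singularity}, Comm. Math. Phys. 289 (2009), 803--824.

\bibitem{GJ} N. Gozlan, N. Juillet, \emph{On a mixture of Brenier and Strassen theorems}, Proc. Lond. Math. Soc. 120 (2020), 434--463.

\bibitem{GRST} N. Gozlan, C. Roberto, P.-M. Samson, P. Tetali, \emph{Kantorovich duality for general transport costs and applications}, J. Funct. Anal. 273 (2017), 3327--3405.

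\bibitem{ISV} C. Imbert, L. Silvestre, C. Villani, \emph{On the monotonicity of the Fisher information for the Boltzmann equation}, arXiv:2409.01183.

\bibitem{Liu} C. Liu, \emph{Quantitative propagation of chaos for Kac's approximation of the Boltzmann equation with soft potentials}, arXiv:2612.39622.

\bibitem{Mo} J.-J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France 93 (1965), 273--299.

\bibitem{Tab} C. Tabary, \emph{Weak-strong uniqueness for the Landau equation by a relative entropy method}, arXiv:2505.21120.

\bibitem{Ta} H. Tanaka, \emph{Probabilistic treatment of the Boltzmann equation of Maxwellian molecules}, Z. Wahrsch. Verw. Gebiete 46 (1978), 67--105.

\bibitem{TV} G. Toscani, C. Villani, \emph{Probability metrics and uniqueness of the solution to the Boltzmann equation for a Maxwell gas}, J. Stat. Phys. 94 (1999), 619--637.

\bibitem{V98} C. Villani, \emph{On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations}, Arch. Ration. Mech. Anal. 143 (1998), 273--307.

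\bibitem{V03} C. Villani, \emph{Topics in optimal transportation}, Graduate Studies in Mathematics 58, Amer. Math. Soc., 2003.

\bibitem{Xu} L. Xu, \emph{Uniqueness and propagation of chaos for the Boltzmann equation with moderately soft potentials}, Ann. Appl. Probab. 28 (2018), 1136--1189.

\end{thebibliography}

\end{document}
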